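\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,tikz}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\car}[1]{\mathsf{#1}}

\begin{document}

\title[The min-droop order on bumpless pipe dreams]{Dimension and complexity of the min-droop order\\ on bumpless pipe dreams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chute moves make the reduced pipe dreams of a permutation into a lattice, whose order can be read off by comparing Lehmer tableaux entrywise.
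Arroyo, Gregory, and Poudel asked whether these results have an analogue for reduced bumpless pipe dreams ordered by min-droop moves.
We show that they do not, even for $321$-avoiding permutations.
Intervals in the min-droop order need not be lattices, their order dimension can be exponential in the size of the permutation, and deciding whether one bumpless pipe dream lies below another is NP-complete.
To prove these results, we construct convex families of bumpless pipe dreams on which min-droops act as one-way traffic on a grid, and we encode Boolean formulas in this traffic.
We also show that computing distances in the min-droop graph is NP-hard.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Schubert polynomial} $\mathfrak S_w$ of a permutation $w\in S_n$ is a generating function for each of two families of tilings: the reduced \emph{pipe dreams} of~\cite{BB} and the reduced \emph{bumpless pipe dreams (BPDs)} of Lam, Lee, and Shimozono~\cite{LLS}.
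Each family is generated from a single diagram by local moves, and so carries a partial order.
For pipe dreams this order is well understood.
Rubey~\cite{Rubey} conjectured that generalized chute moves define a lattice, and this was proved by Axelrod-Freed, Defant, Mularczyk, Nguyen, and Tung~\cite{ADMNT} and by Billey, McCausland, and Minnerath~\cite{BMM}.
The first proof rests on a global description of the order.
Each reduced pipe dream for $w$ has a \emph{Lehmer tableau}, an explicit array of $\ell(w)$ integers, and the chute order is the entrywise order on these arrays.
In particular, the chute lattice has order dimension at most $\binom n2$, and two of its elements can be compared in polynomial time.

In this paper, we consider the corresponding order on bumpless pipe dreams.
It is generated by \emph{min-droop moves}, which come from Huang's bijective proof of Monk's rule~\cite{Huang} and refine the droop moves of~\cite{LLS}.
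Arroyo, Gregory, and Poudel~\cite{AGP} studied the resulting graph and the poset $P_w$ on the reduced BPDs of $w$.
They observed that $P_w$ need not be bounded, and asked whether there is nonetheless a version of the results of~\cite{ADMNT} for bumpless pipe dreams~\cite[Prob.~1.3]{AGP}.
One could hope for an encoding by tableaux that turns min-droop order into entrywise order, for some other efficient comparison rule, or for a proof that each interval of $P_w$ is a lattice.
We rule out all three, the second on the assumption that $\mathrm P\neq\mathrm{NP}$.

Recall that the \emph{order dimension} of a finite poset is the least $d$ for which it is an induced subposet of $\mathbb Z^d$ with the entrywise order.
Our first main result excludes any analogue of Lehmer tableaux with polynomially many entries, however these entries are defined.

\begin{theorem*}[Theorem~\ref{t:dimension}]
For each $N\geq 1$, there is a $321$-avoiding permutation $w\in S_{48N+33}$ such that some interval of $P_w$ has order dimension at least $2^N$.
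\end{theorem*}

Our second main result concerns comparison rules of any kind.

\begin{theorem*}[Theorem~\ref{t:np}]
Given reduced BPDs $B$ and $B'$ for the same permutation $w$, it is NP-complete to decide whether $B'$ can be obtained from $B$ by min-droops.
This remains true when $w$ is required to be $321$-avoiding.
\end{theorem*}

The permutations involved are simple from the point of view of Schubert calculus: their Schubert polynomials are flagged skew Schur functions~\cite{BJS}.
We also show that the lattice property fails inside an interval, for a $321$-avoiding permutation in $S_{12}$ (Corollary~\ref{c:lattice}), and that computing distances in the min-droop graph is NP-hard (Corollary~\ref{c:distance}).

To prove these results, we consider BPDs built from a family of nearly horizontal pipes and a family of nearly vertical pipes, each with a single kink.
Under min-droops, the kinks behave like cars that drive east or south on a grid and may not collide.
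When two cars approach the same site, one of them must go first, and this choice can decide whether a given configuration is still reachable.
We use such choices to represent the values of Boolean variables.

\begin{remark}
Hardness results for agents that compete for shared sites have a long history, which includes deadlock prediction~\cite{Gold}, the puzzle Rush Hour~\cite{FB}, and robots moving along prescribed paths~\cite{AGHU}.
Our reduction is in the same spirit.
We need unit cars that move in only two directions, together with a family of targets on one board, so we give a self-contained construction.
\end{remark}

\subsection*{Organization}
Section~\ref{s:background} recalls bumpless pipe dreams and min-droops.
In Section~\ref{s:traffic}, we realize one-way traffic inside $P_w$ and exhibit an interval that is not a lattice.
Section~\ref{s:formulas} encodes Boolean formulas as traffic, and Section~\ref{s:main} deduces the main results.
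Section~\ref{s:final} contains remarks and open problems.

\section{Bumpless pipe dreams and min-droops}
\label{s:background}

We use matrix coordinates and write $[n]=\{1,\dots,n\}$.
A \newword{bumpless pipe dream} of size $n$ is a tiling of the $n\times n$ grid by six kinds of tiles.
These are the \newword{blank}, the \newword{horizontal} and \newword{vertical} segments, the \newword{cross}, the \newword{r-elbow} joining the south and east edges, and the \newword{j-elbow} joining the west and north edges.
The segments must form $n$ pipes that travel north and east, with one entering at the bottom of each column and one exiting at the right of each row.
A BPD is \newword{reduced} if no two pipes cross twice.
Its permutation $w$ sends $i$ to the entry column of the pipe exiting in row $i$.
Two pipes of a reduced BPD cross exactly when they form an inversion of $w$.
We identify each pipe by its entry column and draw it through the centers of its cells.

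Let $(a,b)$ be an r-elbow of a pipe $p$ in a reduced BPD.
Let $x,y\geq1$ be minimal such that $(a+x,b)$ and $(a,b+y)$ are not crosses, assuming these cells exist in the grid.
Then $p$ follows the west and north sides of the rectangle with opposite corners $(a,b)$ and $(a+x,b+y)$.

\begin{lemma}
\label{l:rectangle}
For $0<i<x$ and $0<j<y$, the tile $(a+i,b+j)$ is a cross, the tile $(a+x,b+j)$ is vertical, and the tile $(a+i,b+y)$ is horizontal.
\end{lemma}

\begin{proof}
Suppose some interior tile $(a+i,b+j)$ is not a cross, and take the first one in row reading order.
It has pipes on its west and north edges, so it is a j-elbow.
Its pipe crosses $p$ at both $(a+i,b)$ and $(a,b+j)$, which is a contradiction.
The tile $(a+x,b)$ has a pipe on its north edge and is not a cross, so it has no pipe on its east edge.
Proceeding eastward, each tile $(a+x,b+j)$ has a pipe on its north edge and none on its west edge, so it is vertical.
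The last claim follows by transposing.
\end{proof}

\begin{definition}
\label{d:mindroop}
If $(a+x,b+y)$ is blank, the \newword{min-droop} at $(a,b)$ reroutes $p$ along the south and east sides of the rectangle, leaving the other pipes in place.
\end{definition}

By Lemma~\ref{l:rectangle}, the result is a BPD in which the same pairs of pipes cross, each once.
Write $B\leq B'$ if $B'$ is obtained from $B$ by a sequence of min-droops, and let $P_w$ be the set of reduced BPDs for $w$ with this relation.
Our results are unaffected by reversing the order.
The \newword{min-droop graph} joins two elements of $P_w$ if they differ by one min-droop.

For each pipe, record the direction, $N$ or $E$, in which it leaves each of its tiles that is not a cross.
This gives one word per pipe.
Let $\rk(B)$ be the total number of pairs of letters in the same word that consist of an $E$ and a later $N$.
We claim no novelty for the next lemma, which shows in particular that $\leq$ is a partial order.

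\begin{lemma}
\label{l:rank}
We have $0\leq\rk(B)\leq n^3$, and each min-droop increases $\rk$ by exactly one.
\end{lemma}

\begin{proof}
Each of the $n$ words has at most $n$ copies of each letter, which gives the bound.
A min-droop of $p$ replaces a factor $NE$ in the word of $p$ by $EN$.
By Lemma~\ref{l:rectangle}, any other pipe meeting the rectangle passes straight through it, and has exactly one tile there that is not a cross, both before and after the move.
Its word is therefore unchanged.
\end{proof}

\begin{lemma}
\label{l:noreturn}
Suppose a min-droop removes a point of the plane from a pipe $p$.
Then no further sequence of min-droops puts this point back on $p$.
\end{lemma}

\begin{proof}
Each min-droop either fixes $p$ or adds a rectangle to the region northwest of $p$.
The points removed from $p$ lie strictly northwest of the new path, and so they remain strictly northwest of $p$ afterwards.
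\end{proof}

\section{Traffic on bumpless pipe dreams}
\label{s:traffic}

\subsection{Configurations}
A \newword{board} is a rectangular array of \newword{sites}, with $R$ rows and $C$ columns.
A \newword{configuration} places \newword{eastbound} and \newword{southbound} cars on the board, at most one on each site.
A \newword{step} moves one car to the next site in its direction, provided that this site is on the board and is empty.
Write $S\preceq T$ if $T$ is obtained from $S$ by a sequence of steps.

Let $e_\alpha$ be the number of eastbound cars in row $\alpha$, and let $f_\beta$ be the number of southbound cars in column $\beta$.
Steps preserve these numbers, which we call the \newword{type} of the configuration.
Set $e=\sum_\alpha e_\alpha$ and $f=\sum_\beta f_\beta$.

\subsection{From configurations to BPDs}
Fix a configuration $S$.
To each site $(\alpha,\beta)$ we assign a \newword{block} of tiles, with rows numbered $0,\dots,e_\alpha$ and columns numbered $0,\dots,f_\beta$.
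Let $r$ be the number of eastbound cars in row $\alpha$ strictly west of the site, and let $s$ be the number of southbound cars in column $\beta$ strictly north of it.
Draw a horizontal pipe in each row of the block except $r$, and a vertical pipe in each column except $s$.
If the site is empty, this is the block, and its tile $(r,s)$ is blank.
Otherwise, modify it as follows; see Figure~\ref{f:blocks}.
\begin{enumerate}
\item For an eastbound car, the pipe entering from the west in row $r+1$ turns north at $(r+1,s)$, turns east at $(r,s)$, and leaves in row $r$.
\item For a southbound car, the pipe leaving to the north in column $s+1$ instead enters from the south in column $s$, turns east at $(r,s)$, and turns north at $(r,s+1)$.
\end{enumerate}
In both cases, $(r,s)$ is the only r-elbow of the block.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=.6cm,y=-.6cm]
\foreach \o in {0,5,10}{
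  \foreach \i in {0,1,2,3}{
    \draw[gray] (\o,\i)--(\o+3,\i);
    \draw[gray] (\o+\i,0)--(\o+\i,3);}
  \draw[very thick] (\o,.5)--(\o+3,.5);
  \draw[very thick] (\o+.5,0)--(\o+.5,3);}
\draw[very thick] (0,2.5)--(3,2.5) (2.5,0)--(2.5,3);
\draw[very thick] (5,2.5)--(6.5,2.5)--(6.5,1.5)--(8,1.5) (7.5,0)--(7.5,3);
\draw[very thick] (10,2.5)--(13,2.5) (11.5,3)--(11.5,1.5)--(12.5,1.5)--(12.5,0);
\node at (1.5,3.7) {empty};
\node at (6.5,3.7) {eastbound};
\node at (11.5,3.7) {southbound};
\end{tikzpicture}
\caption{The three blocks with $e_\alpha=f_\beta=2$ and $r=s=1$.}
\label{f:blocks}
\end{figure}

The unused row on the east side of a block is the unused row on the west side of the next block, and likewise for columns.
The blocks therefore fit together into a rectangle with $e+R$ rows and $f+C$ columns, which we call the \newword{core}.
It contains $e$ \newword{flat} pipes running from its west side to its east side, and $f$ \newword{steep} pipes running from its south side to its north side.
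On the east side of the core, the unused rows are the last rows of the blocks.
On the south side, the unused columns are the last columns of the blocks.

Let $n=e+f+R+C$.
Place the core in the $n\times n$ grid, with $f$ rows above it and $e$ columns to its left, and complete it as follows.
\begin{enumerate}
\item Extend the $i$th flat pipe from the top west to an r-elbow in column $i$, and from there south to the boundary.
Extend its other end straight east.
\item Extend the $j$th steep pipe from the left north to an r-elbow in row $j$, and from there east to the boundary.
Extend its other end straight south.
\item For $\beta\in[C]$, add a \newword{lower pipe} whose only elbow lies in row $f+e+R+\beta$ and in the $\beta$th unused column on the south side of the core.
\item For $\alpha\in[R]$, add a \newword{right pipe} whose only elbow lies in column $e+f+C+\alpha$ and in the $\alpha$th unused row on the east side of the core.
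\end{enumerate}
Call the resulting tiling $\Psi(S)$.

\begin{proposition}
\label{p:psi}
The tiling $\Psi(S)$ is a reduced BPD for a $321$-avoiding permutation $w\in S_n$.
The permutation $w$, as well as the portion of each pipe that lies outside the interior of the core, depends only on the type of $S$.
\end{proposition}

\begin{proof}
By construction, one pipe enters each column and one exits each row.
Pipes of the same kind are nested, so at every cross the horizontal pipe is flat or lower, and the vertical pipe is steep or right.
If two pipes cross twice, then they exchange the horizontal and vertical roles at consecutive crossings.
This cannot happen here, so $\Psi(S)$ is reduced.
The graph of crossing pairs is bipartite, so no three pipes cross pairwise, and $w$ avoids $321$.
Finally, the type determines where the pipes meet the boundary of the core, and flat pipes keep their relative order across the core, as do steep pipes.
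\end{proof}

\begin{theorem}
\label{t:embedding}
Let $S$ and $T$ be configurations of the same type.
Then $\Psi(S)\leq\Psi(T)$ if and only if $S\preceq T$.
Moreover, every $B$ with $\Psi(S)\leq B\leq\Psi(T)$ equals $\Psi(U)$ for a configuration $U$ with $S\preceq U\preceq T$.
\end{theorem}

\begin{proof}
We examine the r-elbows of $\Psi(S)$.
First consider the r-elbow $(r,s)$ of an eastbound car at $(\alpha,\beta)$, with $\beta<C$.
The tile below it is a j-elbow, so $x=1$ in Definition~\ref{d:mindroop}.
The tiles east of it in the same block are crosses.
The block at $(\alpha,\beta+1)$ has parameters $r+1$ and some $s'$.
Whatever occupies that site, row $r$ of this block has crosses in columns $0,\dots,s'-1$ and a horizontal tile in column $s'$.
The southeast corner of the min-droop rectangle is therefore the tile $(r+1,s')$ of this block.
This tile is blank if $(\alpha,\beta+1)$ is empty, and is an r-elbow otherwise.
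Hence the min-droop exists exactly when the car can take a step.

When the min-droop exists, it moves the pipe from row $r$ to row $r+1$ between the two columns in question.
This turns the first block into an empty block, and the second into an eastbound block with parameters $r$ and $s'$.
The result is $\Psi(S')$, where $S'$ is obtained from $S$ by the step.
Transposing gives the same conclusions for a southbound car that is not in the last row.
In particular, $S\preceq T$ implies $\Psi(S)\leq\Psi(T)$.

Any other r-elbow lies outside the core, or belongs to an eastbound car in the last column or a southbound car in the last row.
In the first case, a min-droop removes the center of this elbow from its pipe.
In the other cases, it removes the point at which the pipe meets the east or south side of the core, respectively.
By Proposition~\ref{p:psi}, this point lies on the same pipe in $\Psi(T)$.
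By Lemma~\ref{l:noreturn}, such a min-droop cannot begin a sequence ending at $\Psi(T)$.

By induction, every sequence of min-droops from $\Psi(S)$ to $\Psi(T)$ is the image of a sequence of steps.
Since a configuration can be read off from its blocks, $\Psi$ is injective, and both claims follow.
\end{proof}

\subsection{An interval that is not a lattice}

\begin{example}
\label{ex:four}
Consider the following configurations on a $4\times4$ board:
\[
S=\begin{array}{|cccc|}\hline
\cdot&\downarrow&\cdot&\cdot\\
\rightarrow&\cdot&\downarrow&\cdot\\
\cdot&\rightarrow&\cdot&\cdot\\
\cdot&\cdot&\cdot&\cdot\\ \hline
\end{array}\ ,
\qquad
T=\begin{array}{|cccc|}\hline
\cdot&\cdot&\cdot&\cdot\\
\cdot&\cdot&\rightarrow&\cdot\\
\cdot&\downarrow&\cdot&\rightarrow\\
\cdot&\cdot&\downarrow&\cdot\\ \hline
\end{array}\ .
\]
Here $n=12$, and $\Psi(S)$ and $\Psi(T)$ are BPDs for $w=4,6,9,1,10,2,11,12,3,5,7,8$.
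\end{example}

\begin{corollary}
\label{c:lattice}
In Example~\ref{ex:four}, the interval $[\Psi(S),\Psi(T)]$ is not a lattice.
Moreover, $P_w$ is neither a meet-semilattice nor a join-semilattice, even after adjoining a least and a greatest element.
\end{corollary}

\begin{proof}
Let $\car A$ and $\car A'$ be the eastbound cars in rows $2$ and $3$, and let $\car B$ and $\car B'$ be the southbound cars in columns $2$ and $3$.
Obtain $U_1$ from $S$ by moving $\car A$ to $(2,2)$, and obtain $U_2$ from $S$ by moving $\car B$ there instead.
Obtain $V_1$ from $T$ by placing $\car A'$ at $(3,3)$, and obtain $V_2$ from $T$ by placing $\car B'$ there instead.
Then $S\preceq U_i\preceq V_j\preceq T$ for all $i,j$: to pass from $U_i$ to $V_j$, first put $\car A'$ and $\car B'$ in place, and then $\car A$ and $\car B$.

By Theorem~\ref{t:embedding}, it suffices to show that no configuration $Z$ satisfies $U_1,U_2\preceq Z\preceq V_1,V_2$.
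In such a configuration, both $\car A$ and $\car B$ have left their sites in $S$.
Since $U_1\preceq Z$, the car $\car A$ has left $(2,2)$ to make way for $\car B$, and so $\car B'$ has moved.
Similarly, $U_2\preceq Z$ implies that $\car A'$ has moved.
Now $Z\preceq V_1$ puts $\car A'$ at $(3,3)$, while $Z\preceq V_2$ puts $\car B'$ at $(3,3)$.
This is impossible.
\end{proof}

\section{Formulas as traffic}
\label{s:formulas}

\subsection{The construction}
Let $\varphi$ be a conjunction of $M\geq 1$ clauses in the variables $u_1,\dots,u_N$, where each clause is a disjunction of $m\geq1$ distinct literals.
Give $u_i$ the index $2i$ and its negation the index $2i-1$.
Write $\ell_{j1}<\dots<\ell_{jm}$ for the indices of the literals in clause $j$.
We also fix a set $\mathcal E\subseteq[M]\times[m]$ of \newword{erased} occurrences.
Let $\varphi_{\mathcal E}$ be the formula obtained by deleting the $k$th literal of clause $j$ for each $(j,k)\in\mathcal E$.
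Define
\[
z=10N+5,\qquad b=(2m+2)M+3,\qquad r_{jk}=(2m+2)j+1-2k\quad(0\leq k\leq m),
\]
and set $y_{jk}=5\ell_{jk}$ for $k\in[m]$ and $y_{j,m+1}=z+1$.
Our board has rows $-3,\dots,b+1$ and columns $-1,\dots,z+2$.

We specify each car by its \newword{start} and its \newword{goal}, which determine its direction.
Its \newword{route} is the segment of sites from the start to the goal.

\smallskip\noindent\emph{Variables.}
For $i\in[N]$, with $x=10i$, we have the cars
\begin{align*}
\car A_i&:(0,x)\to(0,x+2), & \car L_{2i}&:(-1,x)\to(b-1,x),\\
\car B_i&:(-1,x+1)\to(1,x+1), & \car L_{2i-1}&:(-3,x-5)\to(b-1,x-5),\\
\car K_i&:(0,x+2)\to(1,x+2).
\end{align*}
We also have seven \newword{relay cars}: first $(-2,x+1)\to(-1,x+1)$, and then $(-2,c)\to(-2,c+1)$ for $c=x,x-1,\dots,x-5$, in this order.
The \newword{junction} of $\car A_i$ and $\car B_i$ is $(0,x+1)$.
Note that the \newword{literal car} $\car L_\ell$ drives down column $5\ell$.

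\smallskip\noindent\emph{Occurrences.}
For $(j,k)\in[M]\times[m]$, with $r=r_{jk}$ and $y=y_{jk}$, we have the cars
\begin{align*}
\car A_{jk}&:(r+1,y-2)\to(r+1,y), & \car C_{jk}&:(r,y-2)\to(r+1,y-2),\\
\car B_{jk}&:(r,y-1)\to(r+2,y-1), & \car D_{jk}&:(r,y-3)\to(r,y_{j,k+1}+1).
\end{align*}
The junction of $\car A_{jk}$ and $\car B_{jk}$ is $(r+1,y-1)$.
If $(j,k)$ is erased, then the goal of $\car A_{jk}$ is this junction instead of $(r+1,y)$.
See Figure~\ref{f:or}.

\smallskip\noindent\emph{Clauses.}
For $j\in[M]$, we have the cars
\begin{align*}
\car D_{j0}&:(r_{j0},-1)\to(r_{j0},y_{j1}+1),\\
\car X_j&:(r_{jm}-1,z+1)\to(r_{jm},z+1),\\
\car Y_j&:(r_{jm}-1,z)\to(r_{jm}-1,z+1).
\end{align*}

\smallskip\noindent\emph{The return circuit.}
Finally, we have the cars
\[
\car E:(1,z)\to(b+1,z)\qquad\text{and}\qquad\car F:(1,-1)\to(1,10N+3),
\]
together with a \newword{queue}.
The queue consists of the cars $(b,c)\to(b,c+1)$ for $c=z-1,\dots,0$, followed by the cars $(r,0)\to(r+1,0)$ for $r=b-1,\dots,1$.
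Let $\car Q$ be its first car.

\begin{figure}[ht]
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c|c|}
 & y-3 & y-2 & y-1 & y\\ \hline
r & \car D_{jk}\rightarrow & \car C_{jk}\downarrow & \car B_{jk}\downarrow & \\ \hline
r+1 & & \car A_{jk}\rightarrow & \text{junction} & \text{goal of }\car A_{jk}\\ \hline
r+2 & & & \text{goal of }\car B_{jk} & \\ \hline
\end{array}
\]
\caption{The cars of an occurrence that is not erased.
The literal car drives down column $y$, and $\car D_{j,k-1}$ drives along row $r+2$.
Until one of these two passes, $\car D_{jk}$ cannot get past column $y-2$.}
\label{f:or}
\end{figure}

Let $S$ be the configuration with every car at its start, and let $T_{\mathcal E}$ be the configuration with every car at its goal.
These have the same type.
If two cars travel in the same direction along the same line, then their routes are disjoint or share one site, which is the goal of one car and the start of the other.
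Such cars cannot pass each other, so any sequence of steps from $S$ to $T_{\mathcal E}$ takes each car to its own goal.
Consequently, such a sequence obeys two rules.
\begin{enumerate}
\item[(R1)] If the start of $\car P$ is on the route of another car $\car P'$, then $\car P$ moves before $\car P'$ enters this site.
\item[(R2)] If the goal of $\car P$ is on the route of another car $\car P'$, then $\car P'$ leaves this site before $\car P$ enters it.
\end{enumerate}

For reference, we list all the ways in which routes meet, as read off from the coordinates.
We call the next relay or queue car in the orders above the \emph{successor}.
\begin{enumerate}
\item[(a)] The pairs $\car A_i,\car B_i$ and $\car A_{jk},\car B_{jk}$ share their junctions.
\item[(b)] The start of $\car K_i$ is on the route of $\car A_i$, and the start of $\car A_i$ is on the route of $\car L_{2i}$.
The start of $\car B_i$ is the goal of the first relay car for $i$.
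The start of each relay car is the goal of its successor, or, for the last one, is on the route of $\car L_{2i-1}$.
\item[(c)] The start of $\car A_{jk}$ is the goal of $\car C_{jk}$, and the starts of $\car B_{jk}$ and $\car C_{jk}$ are on the route of $\car D_{jk}$.
The start of $\car X_j$ is the goal of $\car Y_j$, and the start of $\car Y_j$ is on the route of $\car E$.
\item[(d)] The start of each queue car but the last is the goal of its successor.
The first steps of $\car F$ and $\car D_{j0}$ are onto starts of queue cars.
\item[(e)] The goals of $\car B_i$ and $\car K_i$ are on the route of $\car F$.
The goal of $\car A_{jk}$ is on the route of $\car L_{\ell_{jk}}$, unless $(j,k)$ is erased.
The goals of $\car B_{jk}$, $\car X_j$, and $\car Q$ are on the routes of $\car D_{j,k-1}$, $\car D_{jm}$, and $\car E$, respectively.
\item[(f)] The routes of the cars $\car L_\ell$ and $\car E$ may cross those of the cars $\car D_{jk}$ and $\car F$, at sites that are neither starts nor goals.
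\end{enumerate}

\subsection{Schedules and assignments}
For a truth assignment $\sigma$, obtain $S_\sigma$ from $S$ by taking one step for each $i\in[N]$.
Namely, move $\car A_i$ onto its junction if $u_i$ is true, and move $\car B_i$ there if $u_i$ is false.

\begin{lemma}
\label{l:sound}
Fix a sequence of steps from $S$ to $T_{\mathcal E}$.
Let $\sigma$ make $u_i$ true exactly when $\car A_i$ takes its first step before $\car B_i$ does.
Then $\sigma$ satisfies $\varphi_{\mathcal E}$.
\end{lemma}

\begin{proof}
Call a step \emph{early} if it precedes the step of $\car Q$.
By (R1) and (d), no queue car moves early, and hence neither $\car F$ nor any $\car D_{j0}$ moves early.
By (R2), neither $\car B_i$ nor $\car K_i$ reaches its goal early.
Thus $\car K_i$ does not move early, so by (R1) the car $\car A_i$ does not reach its goal early.
It follows that neither $\car A_i$ nor $\car B_i$ leaves the junction early, so only the first of them to move can move early.
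By (R1) and (b), the car $\car L_{2i}$ moves only after $\car A_i$, and $\car L_{2i-1}$ moves only after $\car B_i$.
Therefore, if $\car L_\ell$ moves early, then the literal with index $\ell$ is true under $\sigma$.

Now fix a clause $j$.
By (R2), the car $\car E$ leaves $(b,z)$ early.
By (R1), the car $\car Y_j$ moves early, and hence so does $\car X_j$.
By (R2), the car $\car D_{jm}$ leaves column $z+1$ early.
We may therefore choose the least $k\in[m]$ for which $\car D_{jk}$ reaches column $y_{jk}-1$ early.

By (R1) and (c), the cars $\car B_{jk}$ and $\car C_{jk}$ move early, and hence so does $\car A_{jk}$.
So $\car A_{jk}$ and $\car B_{jk}$ both enter their junction early, and one of them leaves it early, arriving at its goal.
Suppose this car is $\car B_{jk}$.
By (R2), the car $\car D_{j,k-1}$ leaves column $y_{jk}-1$ early.
This is impossible for $k=1$, as $\car D_{j0}$ does not move early.
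For $k>1$ it contradicts the choice of $k$, since $y_{j,k-1}<y_{jk}$.
Thus $\car A_{jk}$ leaves the junction early.
Then $(j,k)$ is not erased, and $\car L_{\ell_{jk}}$ moves early by (R2).
So $\sigma$ satisfies clause $j$ of $\varphi_{\mathcal E}$.
\end{proof}

\begin{lemma}
\label{l:complete}
If $\sigma$ satisfies $\varphi_{\mathcal E}$, then $S_\sigma\preceq T_{\mathcal E}$.
\end{lemma}

\begin{proof}
To \emph{drive} a car is to move it to its goal without interruption.
In the schedule below, a car waits only at its start, its goal, or a junction.
The crossings in (f) therefore never obstruct a car, and it is enough to check (a)--(e).
For each $j$, choose $k_j$ so that $(j,k_j)$ is not erased and its literal is true.

\emph{Stage 1.}
For each $i$, drive $\car L_{2i}$ if $u_i$ is true.
If $u_i$ is false, drive the relay cars for $i$ in order, and then $\car L_{2i-1}$.
These moves are possible because $\car A_i$ or $\car B_i$, respectively, has left its start, and every $\car A_{jk}$ is still at its start.

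\emph{Stage 2.}
For each $j$, with $k=k_j$, drive $\car A_{jk}$, move $\car B_{jk}$ onto the junction, and drive $\car C_{jk}$ and then $\car D_{jk}$.
Next, for $k=k_j+1,\dots,m$ in turn, drive $\car B_{jk}$, move $\car A_{jk}$ onto the junction, and drive $\car C_{jk}$ and then $\car D_{jk}$.
Each $\car D_{jk}$ finds the goal of $\car B_{j,k+1}$, or of $\car X_j$ when $k=m$, still empty.
Finish by driving $\car X_j$ and then $\car Y_j$.

\emph{Stage 3.}
Drive $\car E$, and then the queue cars in order.
Immediately after the site $(r_{j0},0)$ is vacated, drive $\car D_{j0}$.
Its route is clear, since $\car B_{j1}$ is at its start or its junction.
After the last queue car has moved, drive $\car F$.
No $\car B_i$ or $\car K_i$ is yet at its goal, so this route is also clear.

\emph{Stage 4.}
For each $i$, drive $\car K_i$, then the one of $\car A_i$ and $\car B_i$ that is on the junction, and then the other.
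Drive the relay cars for $i$ in order if they have not yet moved, and then the remaining literal car for $i$.
This car belongs to a false literal.
Its column is clear, because the only cars $\car A_{jk}$ that have passed their junctions belong to true literals.

\emph{Stage 5.}
For each $j$, and for $k=1,\dots,m$ in turn, drive those of $\car B_{jk}$, $\car A_{jk}$, $\car C_{jk}$, $\car D_{jk}$ that are not yet at their goals, in this order.
At that time, $\car D_{j,k-1}$ and all literal cars are at their goals.
If $\car A_{jk}$ is on the junction, then $\car B_{jk}$ is already at its goal, so these two cars are not obstructed.
The car $\car D_{jk}$ has yet to move only when $k<k_j$.
In that case, $\car B_{j,k+1}$ is at its start or its junction, so the route of $\car D_{jk}$ is clear.

Every car is now at its goal.
\end{proof}

\begin{proposition}
\label{p:formula}
We have $S_\sigma\preceq T_{\mathcal E}$ if and only if $\sigma$ satisfies $\varphi_{\mathcal E}$.
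We have $S\preceq T_{\mathcal E}$ if and only if $\varphi_{\mathcal E}$ is satisfiable.
\end{proposition}

\begin{proof}
A sequence of steps from $S_\sigma$ to $T_{\mathcal E}$, preceded by the steps from $S$ to $S_\sigma$, is a sequence for which Lemma~\ref{l:sound} produces the assignment $\sigma$.
Both statements now follow from Lemmas~\ref{l:sound} and~\ref{l:complete}.
\end{proof}

\section{Consequences for the min-droop order}
\label{s:main}

\subsection{Order dimension}
We bound the dimension by exhibiting the pattern of relations in the standard example of Dushnik and Miller~\cite{DM}.

\begin{theorem}
\label{t:dimension}
For each $N\geq1$, there is a $321$-avoiding permutation $w\in S_{48N+33}$ such that some interval of $P_w$ has order dimension at least $2^N$.
\end{theorem}

\begin{proof}
Let $\varphi$ be the single clause containing all $2N$ literals, so that $M=1$ and $m=2N$.
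Then $b=4N+5$, and the board has $4N+10$ rows and $10N+9$ columns.
There are $12N$ cars for the variables, $8N$ for the occurrences, $3$ for the clause, and $2+z+(b-1)=14N+11$ in the return circuit.
By Proposition~\ref{p:psi}, the associated permutation $w$ avoids $321$ and has size
\[
(34N+14)+(4N+10)+(10N+9)=48N+33.
\]

For an assignment $\tau$, let $\mathcal E(\tau)$ consist of the occurrences of the literals that are true under $\tau$.
An assignment $\sigma$ satisfies $\varphi_{\mathcal E(\tau)}$ exactly when $\sigma\neq\tau$.
Set $B_\sigma=\Psi(S_\sigma)$ and $B'_\tau=\Psi(T_{\mathcal E(\tau)})$.
Theorem~\ref{t:embedding} and Proposition~\ref{p:formula} give
\begin{equation}
\label{eq:standard}
B_\sigma\leq B'_\tau\quad\Longleftrightarrow\quad\sigma\neq\tau.
\end{equation}
We have $S\preceq S_\sigma$ for every $\sigma$.
Also, $T_{\mathcal E(\tau)}\preceq T_\varnothing$, by moving $\car A_{1k}$ one further step for each erased occurrence $(1,k)$.
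Together with~\eqref{eq:standard}, this places every $B_\sigma$ and every $B'_\tau$ in the interval $I=[\Psi(S),\Psi(T_\varnothing)]$.

Let $g=(g_1,\dots,g_d)$ embed $I$ in $\mathbb Z^d$ as an induced subposet.
By~\eqref{eq:standard}, for each $\sigma$ there is a coordinate $i(\sigma)$ with $g_{i(\sigma)}(B_\sigma)>g_{i(\sigma)}(B'_\sigma)$.
If $\sigma\neq\tau$ and $i(\sigma)=i(\tau)=i$, then
\[
g_i(B_\sigma)>g_i(B'_\sigma)\geq g_i(B_\tau)>g_i(B'_\tau)\geq g_i(B_\sigma),
\]
a contradiction.
The $2^N$ coordinates $i(\sigma)$ are therefore distinct, so $d\geq2^N$.
\end{proof}

\subsection{Comparability and distance}
Here a BPD is given as its $n\times n$ array of tiles.

\begin{theorem}
\label{t:np}
Given $B,B'\in P_w$, it is NP-complete to decide whether $B\leq B'$.
This remains true when $w$ is required to be $321$-avoiding.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:rank}, a sequence of min-droops has length at most $n^3$, so the problem is in NP.
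Satisfiability of formulas with three distinct literals in each clause is NP-complete~\cite[\S3.1.1]{GJ}.
Given such a formula $\varphi$, apply the construction of Section~\ref{s:formulas} with $m=3$ and $\mathcal E=\varnothing$.
The numbers of rows, columns, and cars are all $O(M+N)$, so $\Psi(S)$ and $\Psi(T_\varnothing)$ can be written down in polynomial time.
By Proposition~\ref{p:psi}, they are reduced BPDs for the same $321$-avoiding permutation.
By Theorem~\ref{t:embedding} and Proposition~\ref{p:formula}, we have $\Psi(S)\leq\Psi(T_\varnothing)$ if and only if $\varphi$ is satisfiable.
\end{proof}

\begin{corollary}
\label{c:distance}
Given $B,B'\in P_w$ and an integer $d$, it is NP-hard to decide whether $B$ and $B'$ are at distance at most $d$ in the min-droop graph, even when $w$ avoids $321$.
\end{corollary}

\begin{proof}
Take $d=\rk(B')-\rk(B)$, which can be computed in polynomial time.
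By Lemma~\ref{l:rank}, there is a path of length at most $d$ from $B$ to $B'$ exactly when there is a path consisting only of min-droops in the forward direction, that is, when $B\leq B'$.
Now apply Theorem~\ref{t:np}.
\end{proof}

\section{Final remarks}
\label{s:final}

\subsection{Other moves}
A droop in the sense of~\cite{LLS} requires that its rectangle contain no elbow other than the r-elbow being moved.
Every r-elbow in the core of $\Psi(S)$ has a j-elbow immediately to its south or east, so no such droop applies there.
Outside the core, these droops are excluded as in the proof of Theorem~\ref{t:embedding}.
Our results are therefore unchanged if these moves are allowed in addition to min-droops, apart from Corollary~\ref{c:distance}, which uses the rank function.
Our construction says nothing about the order generated by these moves alone.

\begin{problem}
Determine the complexity of comparing two reduced BPDs in the order generated by the droop moves of~\cite{LLS}.
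\end{problem}

One can also make the reduced BPDs of $w$ into a lattice by transporting the chute order along a bijection, such as that of Gao and Huang~\cite{GH}.
Theorem~\ref{t:dimension} shows that, whichever bijection is used, $P_w$ is not an induced subposet of such a lattice in general.

\subsection{Tractable permutations}
For vexillary permutations, bumpless pipe dreams are in bijection with flagged tableaux~\cite{Weigandt}, which suggests asking how far an entrywise description can extend.

\begin{problem}
For which permutation pattern classes is the order dimension of $P_w$ bounded by a polynomial in $n$?
For which classes can elements of $P_w$ be compared in polynomial time?
\end{problem}

By Theorem~\ref{t:dimension}, no class containing all $321$-avoiding permutations has the first property.
By Theorem~\ref{t:np}, no such class has the second unless $\mathrm P=\mathrm{NP}$.

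\end{document}
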